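\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\s{\sigma}
\def\p{\partial}
\def\cT{{\cal T}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf The Metric Beta-Function for\\[4pt] Irrelevant Operators of Any Integer Dimension}

\vspace{30pt}
{\sc\large Abstract}
\end{center}

The consistency conditions of the Osborn Equation are solved to second order in the source of a scalar
operator of any integer dimension $\Delta>d$, in every even $d\geq4$ and on arbitrary curved backgrounds.
We prove that a solution exists if and only if the metric beta-function, the anomaly of the operator and
the gravitational anomaly obey one linear relation. The beta-function is given in closed form on
conformally flat spaces. No sources for products of energy-momentum tensors are required.

\section{Introduction}

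In an even-dimensional Conformal Field Theory (CFT), a scalar primary of integer dimension
$\Delta\geq d/2$ has a logarithm in its two-point function. Its source $\rho$ then enters the Weyl anomaly,
in flat space through $\rho\,\square^n\rho$ with $n=\Delta-d/2$. For $\Delta\leq d$ the operators of
\cite{GJMS} extend this term to curved space. For $\Delta>d\geq4$, Gover and Hirachi \cite{GoH} proved that
$\square^n$ has no Weyl covariant extension.

Schwimmer and Theisen \cite{ST} resolved the conflict by giving the metric a beta-function in the Osborn
Equation \cite{Osborn}. Working to order $\rho^2$ with a general Ansatz, they found the beta-function and
the anomaly for $(d,\Delta)=(4,5)$ and $(2,3)$. They also counted the candidate beta-functions for $(4,6)$
and described the pattern they expected in general. Broccoli \cite{Broccoli} recovered the beta-function
for $\Delta=d+1$, and the anomaly for $(4,5)$, from bulk diffeomorphisms. The case $(4,5)$ was extended to
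conformal manifolds in \cite{ANPP}. Beta-functions of irrelevant sources in flat-space correlators were
studied in \cite{vanRees,BMS}. To our knowledge, a consistent anomaly on a general background has not been
obtained in any other case.

The growing size of the Ansatz is not the only difficulty. From $\Delta=3d/2$ on, products of
energy-momentum tensors can contribute logarithms at order $\rho^2$, and it is not evident that a
beta-function for the metric alone suffices. We will prove that it does.

We first formulate the problem. Put
\begin{equation}
m=d/2\,,\qquad w=\Delta-d\geq1\,,\qquad n=w+m\,.
\end{equation}
We keep the sources $g_{\mu\nu}$ and $\rho$, and take the generating functional $W$ to be even in $\rho$.
Up to higher orders in $\rho$,
\begin{equation}
\delta_\s g_{\mu\nu}=2\s g_{\mu\nu}+\beta_{\s\,\mu\nu}\,,\qquad \delta_\s\rho=w\,\s\rho\,,\qquad
\delta_\s W=A^{(0)}_\s+A_\s\,.
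\end{equation}
Here $A^{(0)}_\s=\int\s{\cal A}$ is the gravitational anomaly, and $\int$ stands for $\int d^dx\sqrt g$.
The unknowns $\beta_\s$ and $A_\s$ are linear in $\s$ and quadratic in $\rho$. All local expressions are
parity even and polynomial in the curvature and in covariant derivatives. Each derivative has dimension
one and $\rho$ has dimension $-w$, so $\beta_\s$ has dimension zero.

Let $s_\s$ be the classical Weyl variation with the homogeneous term, fixed by the dimension, subtracted.
An expression annihilated by $s_\s$ is called covariant. With
$\Theta_\s^{\mu\nu}=g^{-1/2}\,\delta A^{(0)}_\s/\delta g_{\mu\nu}$ there are two conditions:
\begin{enumerate}
\item Weyl transformations commute on the metric,
\begin{equation}\label{C1}
s_{\s_1}\beta_{\s_2}=s_{\s_2}\beta_{\s_1}\,.
\end{equation}
\item The anomaly obeys the Wess-Zumino condition,
\begin{equation}\label{C2}
s_{\s_1}A_{\s_2}+\int\beta_{\s_1}\cdot\Theta_{\s_2}=s_{\s_2}A_{\s_1}+\int\beta_{\s_2}\cdot\Theta_{\s_1}\,.
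\end{equation}
\end{enumerate}
Setting $\s=1$ and expanding around flat space defines three numbers $c$, $q$, $b$:
\begin{equation}\label{cqb}
\begin{gathered}
A^{(0)}_1=\frac c2\int h^{\mu\nu}\square^m h_{\mu\nu}+O(h^3)\,,\qquad A_1=q\int\rho\,\square^n\rho\,,\\
\beta_{1\,\langle\mu\nu\rangle}=b\,\rho\,\p_{\langle\mu}\p_{\nu\rangle}\square^{w-1}\rho+\hbox{total derivative}\,.
\end{gathered}
\end{equation}
The metric perturbation $h$ is transverse and traceless, and angular brackets denote the symmetric
traceless part. In $d=4$, $c$ is the coefficient of the squared Weyl tensor in ${\cal A}$.
Our result is the following.

\medskip\noindent
{\bf Theorem.} {\it Let $d\geq4$ be even, let $\Delta>d$ be an integer, and let $A^{(0)}$ be any consistent
gravitational anomaly.

{\rm(a)} Every solution of \eqref{C1} and \eqref{C2} is equivalent, in the sense of \eqref{equiv}, to one
with $\beta_\s=\s B$, where $B$ is traceless and covariant. On conformally flat spaces $B=b\,B^0$, with $B^0$
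given by \eqref{B0}.

{\rm(b)} A solution with prescribed $b$ and $q$ exists if and only if}
\begin{equation}\label{main}
c\,b=d\binom{\Delta}{d+1}\,q\,.
\end{equation}

In Section 2 we analyze the beta-function and prove (a). In Section 3 we reduce a general gravitational
anomaly to that of Einstein gravity in $d+1$ dimensions. In Section 4 we prove (b). In Section 5 we
specialize to $d=4$ and compare \eqref{main} with the operator product expansion. The bulk is only a
device for producing local identities; the CFT need not have a holographic dual.

\section{Anomalies and beta-functions}

At $\rho=0$ the tensor $T^{\mu\nu}=g^{-1/2}\delta W/\delta g_{\mu\nu}$ has dimension $d$ and transforms as
$s_\s T=\Theta_\s$. It satisfies the constraints
\begin{equation}\label{Z}
Z\equiv T^\mu{}_\mu-\tfrac12{\cal A}=0\,,\qquad Z_\nu\equiv\nabla^\mu T_{\mu\nu}-\tfrac1d\nabla_\nu Z=0\,.
\end{equation}
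We now regard $T$ as an independent variable with this transformation law, and impose \eqref{Z} only where
stated. Consistency and diffeomorphism invariance of $A^{(0)}$ give
\[
s_{\s_1}\Theta_{\s_2}=s_{\s_2}\Theta_{\s_1}\,,\qquad 2\,\Theta_\s{}^\mu{}_\mu=s_\s{\cal A}\,,\qquad
2\,\nabla^\mu\Theta_{\s\,\mu\nu}={\cal A}\,\p_\nu\s\,.
\]
Hence the variations commute, and $Z$ and $Z_\nu$ are covariant. Define
\begin{equation}\label{H}
H_\s=A_\s-\int\beta_\s\cdot T\,.
\end{equation}
The terms with and without $T$ in $s_{\s_1}H_{\s_2}=s_{\s_2}H_{\s_1}$ are \eqref{C1} and \eqref{C2}. A solution
is thus the same as a closed functional which is at most linear in $T$.

Two solutions are equivalent if they differ by
\begin{equation}\label{equiv}
s_\s\int\big(L+\gamma\cdot T\big)+\int\s\big(\phi\,Z+V^\nu Z_\nu\big)\,,
\end{equation}
where $L,\gamma,\phi,V$ are local in $g$ and $\rho$, and $\phi,V$ are covariant. These terms represent a
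counterterm, a redefinition of the metric, and a Weyl transformation and diffeomorphism with
$\rho$-dependent parameters. They do not change $b$ or $q$.

\paragraph{Reduced expressions.}
The Schouten tensor transforms as $s_\s P_{\mu\nu}=-\nabla_\mu\nabla_\nu\s$. At a given point, the second and
higher derivatives of $\s$ can therefore be used, in exactly one way, to set $P$ and all its totally
symmetrized derivatives to zero. Every expression agrees in this gauge with a unique {\it reduced}
expression, one whose variation contains only $\s$ and $\p\s$:
\begin{equation}
s_\s X=\s\,s_1X+\p^\mu\s\,K_\mu X\,.
\end{equation}
The eliminated variables form contractible pairs with the higher derivatives of $\s$. The cohomology of $s$
on local tensors can thus be computed with reduced expressions \cite{Boulanger}.

The $K_\mu$ are commuting derivations which lower the dimension by one. A reduced $X$ is called primary if
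$K_\mu X=0$. On the terms of lowest order in the Weyl tensor, the $K_\mu$ act as the special conformal
generators of flat space. The operator $s_1$ vanishes on expressions without $T$.

By a $j$-cochain we mean a local tensor which is quadratic in $\rho$, independent of $T$, and multilinear
and antisymmetric in $\s_1,\dots,\s_j$.

\medskip\noindent
{\bf Lemma 1.} {\it Let $u$ be a closed cochain of dimension $\Delta_0$, in an irreducible tensor
representation $U$ whose Young diagram has a first row of length $\ell$.

{\rm(i)} Let $\Delta_0+\ell\leq1$. If $j=2$, then $u$ is exact. If $j=1$, then $u_\s=\s u_1+s_\s\gamma$ with
$u_1$ covariant.

{\rm(ii)} If $j=1$, $\Delta_0=0$ and $U$ is symmetric traceless of rank two, then
$u_\s=\s B+s_\s\gamma+\nabla_{\langle\mu}(\s V_{\nu\rangle})$ with $B$ and $V$ covariant.}

\medskip\noindent
{\it Proof.} Write $u=\s\wedge u'+u''$, where $u'$ is obtained by setting one argument equal to 1. Since
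$s_1=0$, both $u'$ and $u''$ are closed, and both vanish if one of their arguments is constant. For $j=1$
the tensor $u'=u_1$ is covariant. After reduction, the problem is to find the cohomology of the commuting
operators $K_\mu$ in positive degree.

We filter by the number of Weyl tensors, which is bounded at fixed dimension. The graded pieces are
modules of the conformal algebra with dimensions bounded below. By the theorem of Kostant, Casselman and
Osborne \cite{CO}, the quadratic Casimir acts on their cohomology of type $(\Delta_0,U)$ as the number
\[
\chi(\Delta_0,U)=\Delta_0(\Delta_0-d)+|\lambda+\varrho|^2-|\varrho|^2\,.
\]
Here $\lambda$ is the highest weight of $U$ and $\varrho=(m-1,\dots,1,0)$.

On the other hand, the components of a $j$-cochain have dimension $\Delta_0-j$ and are descendants of lowest
weight vectors of subquotients. The eigenvalues of the Casimir on them are therefore of the form
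$\chi(\Delta_0-r,U')$, with $r\geq j$ and $U'$ contained in the product of $U$ with $r$ vector
representations. Let $v$ be $\lambda$ minus the highest weight of $U'$. Then $\sum_i|v_i|\leq r$, and
\begin{equation}\label{ineq}
\begin{aligned}
\chi(\Delta_0-r,U')-\chi(\Delta_0,U)&=r(r+d-2\Delta_0)-2(\lambda+\varrho)\cdot v+|v|^2\\
&\geq r(r+2-2\Delta_0-2\ell)+|v|^2\,.
\end{aligned}
\end{equation}
In case (i) this is positive. The cohomology vanishes in each graded piece, and hence altogether.

In case (ii) the lower bound is $r(r-2)+|v|^2$, and inspection of $r=1,2$ shows that the difference
vanishes only for $r=1$ with $U'$ a vector. The cohomology of a graded piece is thus spanned by
$\p_{\langle\mu}\s\,V_{\nu\rangle}$, where $V$ is a primary vector of dimension $-1$. By (i) there is no
obstruction to completing $V$ to a covariant vector. Subtract the resulting closed cochain and repeat at
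the next order in the Weyl tensor. Finally, $\nabla_{\langle\mu}V_{\nu\rangle}$ is covariant, so
$\s\nabla_{\langle\mu}V_{\nu\rangle}$ can be exchanged with a part of $\s B$. \hfill$\square$

\medskip
Apply (i) to the trace of $\beta_\s$ and (ii) to its traceless part. Every term except a traceless $\s B$ is
then removed by \eqref{equiv}. This is the first statement of (a).

\paragraph{The closed form.}
We use the tractor calculus of \cite{BEGo}. On tractors of Weyl weight $u$ the operator
\[
Df=\big(u(d+2u-2)f\,,\ (d+2u-2)\nabla_\mu f\,,\ -(\square+uP^\mu{}_\mu)f\big)
\]
is covariant. It adds one tractor index and lowers the weight by one. On tractors of weight one,
$\nabla_{\langle\mu}\nabla_{\nu\rangle}+P_{\langle\mu\nu\rangle}$ is covariant. With $j=w-1$ and all tractor
indices contracted, the tensor
\begin{equation}\label{B0}
B^0_{\mu\nu}=\frac{(-1)^j\,m!}{2^j\,j!\,(n-1)!}\binom{\Delta}{d+1}^{-1}
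D^j\rho\cdot\big(\nabla_{\langle\mu}\nabla_{\nu\rangle}+P_{\langle\mu\nu\rangle}\big)D^j\rho
\end{equation}
is therefore covariant on every background. We show that it has $b=1$.

Realize flat space as the cone $r=0$ in $\mathbb R^{d+1,1}$, with Cartesian coordinates
$\big(\tau,\tau x,\tau(r-x^2/2)\big)$. The ambient Laplacian is
\[
\tilde\square(\tau^a\varphi)=\tau^{a-2}\big(-2r\p_r^2+(2a+d-2)\p_r+\square\big)\varphi\,.
\]
On harmonic functions of degree $u$, $D$ is $d+2u-2$ times the ambient gradient $\tilde\p$. Thus
$D^j=2^j\frac{(n-1)!}{m!}\tilde\p^j$ on the harmonic extension of $\rho$. Plane waves extend as
\[
f_\pm=\tau^wF(r)\,e^{\pm ipx}\,,\qquad F=\sum_{i<n}\frac{(n-1-i)!}{i!\,(n-1)!}\Big(\frac{p^2r}{2}\Big)^i\,.
\]
They are harmonic up to $O(r^{n-1})$, which suffices because $w<n-1$. For a null vector $e$ we have
$e\cdot\tilde\p=\tau^{-1}(e\cdot\p+e\cdot x\,\p_r)$. At $x=r=0$,
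\[
\tilde\p^jf_+\cdot\tilde\p^j(e\cdot\tilde\p)^2f_-=2^{-j}\,\tilde\square^j\big(f_+(e\cdot\tilde\p)^2f_-\big)
=-2^{-j}(e\cdot p)^2\,\tilde\square^j\big(\tau^{2j}F^2\big)\,,
\]
since the remaining terms keep a factor $e\cdot x$. Now $\tilde\square^j(\tau^{2j}r^j)=2^jj!\,(n-1)!/m!$. The
coefficient of $r^j$ in $F^2$ is $(p^2/2)^j\big(m!/(n-1)!\big)^2$ times
\begin{equation}\label{binom}
\sum_{i=0}^{w-1}\binom{m+i}{m}\binom{n-1-i}{m}=\binom{\Delta}{d+1}\,.
\end{equation}
Multiplying these factors gives $-(e\cdot p)^2(-p^2)^j$ for \eqref{B0}, as claimed.

For any covariant traceless $B$, the flat limit of $B-bB^0$ is then a primary and a total derivative $\p X$.
We may project $X$ on the generalized eigenspace of the Casimir with eigenvalue $2d$, the value on $B$. By
\eqref{ineq}, $X$ then has no descendant component. But $X$ is quadratic in $\rho$ and has an odd number of
derivatives, so it is itself a total derivative. Hence $X=0$. Covariance extends $B=bB^0$ to all
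conformally flat metrics, which completes the proof of (a).

\section{The gravitational anomaly}

We need the following facts about Einstein metrics with negative cosmological constant,
\begin{equation}\label{FG}
G=z^{-2}\big(dz^2+g_z\big)\,,\qquad g_z=g+\dots+z^d\big(t+\tilde t\log z\big)+\dots
\end{equation}
For each $g$, and each $t$ obeying local conditions on its trace and divergence, there is a unique formal
solution in powers of $z^2$ and $\log z$. Its coefficients are local in $g$ and $t$ \cite{FG}. Weyl
transformations act on bulk fields as $-{\cal L}_\xi$, where \cite{ISTY}
\begin{equation}\label{PBH}
\xi^z=\s z\,,\qquad \xi^\mu=-M^{\mu\nu}\p_\nu\s\,,\qquad M^{\mu\nu}=\int_0^zdz'\,z'g_{z'}^{\mu\nu}\,.
\end{equation}
The renormalized energy-momentum tensor is $T=\kappa t$ plus a local function of $g$, with $\kappa\neq0$.
The conditions on $t$ are \eqref{Z}, and $s_\s T=\Theta^{\rm h}_\s$, where $\Theta^{\rm h}$ belongs to the
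holographic anomaly $A^{\rm h}$ \cite{holo}.

We normalize $A^{\rm h}$ to $c=1$. This fixes $\kappa$. A transverse traceless perturbation of flat space
obeys $h''+(1-d)h'/z+\square h=0$, which gives $\tilde t=-\square^mh/\big(d\,4^{m-1}(m-1)!^2\big)$. Since
$s_1t=-\tilde t$ and $s_1T=\square^mh$,
\begin{equation}\label{kappa}
\kappa=d\,4^{m-1}(m-1)!^2\,.
\end{equation}
By \eqref{PBH}, a bulk scalar density $\omega$ transforms as
\begin{equation}\label{dens}
\delta_\s\omega=-\p_z(\s z\,\omega)+\p_\mu\big(M^{\mu\nu}\p_\nu\s\,\omega\big)\,.
\end{equation}

\noindent
{\bf Lemma 2.} {\it For every consistent gravitational anomaly there are local tensors $T'(g)$ and $E(g)$
such that}
\begin{equation}\label{Theta}
\Theta_\s=c\,\Theta^{\rm h}_\s+s_\s T'+\s E\,.
\end{equation}

\noindent
{\it Proof.} Every such anomaly is a combination of a trivial term, the Euler density and pointwise Weyl
invariants \cite{DS,Boulanger}. The parity even invariants of dimension $d$ are combinations of complete
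contractions of the ambient curvature and its derivatives \cite{BEGr,FG}.

Modulo contractions with more factors, only one contraction has two factors. Indeed, traces, divergences
and Laplacians of the ambient curvature are of higher order in it, so all indices must be paired between
the two factors, and the Bianchi identities leave a single pairing. This contraction is the only term with
$c\neq0$. It is therefore absent from $A^{(0)}-cA^{\rm h}$, and three cases remain.

For a trivial anomaly $s_\s\int L$, take $T'$ to be the metric variation of $\int L$.

For the Euler density, $\Theta_\s$ is proportional to $[\nabla\nabla\s,R^{m-1}]$. Here $R$ is the Riemann
tensor, and the bracket is the contraction with the generalized Kronecker symbol that leaves two indices
free. Write $R=C+P\wedge g$, with $C$ the Weyl tensor, and put $R_y=C+yP\wedge g$. The bracket does not
change if the factor $\wedge g$ is moved from $\nabla\nabla\s$ to $P$. Hence
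\begin{equation}\label{euler}
s_\s\int_0^1dy\,[P,R_y^{m-1}]=-\int_0^1dy\,\frac{d}{dy}\Big(y\,[\nabla\nabla\s,R_y^{m-1}]\Big)
=-[\nabla\nabla\s,R^{m-1}]\,.
\end{equation}
For $C=0$ this is the known local energy-momentum tensor of conformally flat spaces \cite{BC}.

Finally, let $I$ be a contraction with at least three factors. The ambient metric is the cone over $G$.
Thus $I$ is the leading coefficient of a bulk scalar $L(G)=z^dI+\dots$, each term of which contains at
least three bulk Weyl tensors, possibly differentiated. In an orthonormal frame each of these is $O(z^2)$.

Given a traceless $h_{\mu\nu}$ on the boundary and a small parameter $\epsilon$, solve
\[
-\nabla^2{\sf h}_{ab}-2R_{acbd}\,{\sf h}^{cd}+\epsilon(\epsilon-d)\,{\sf h}_{ab}=0\,,\qquad
{\sf h}=z^{\epsilon-2}h+\dots
\]
At relative order $z^i$ the indicial operator has the eigenvalues $i(d-i-2\epsilon)+\{0,\,d+1,\,2d\}$
\cite{GL}. The solution is therefore unique, local, and regular at $\epsilon=0$ for $i<d$. Let
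$\sqrt g\,I_\epsilon(h)$ be the coefficient of $z^{\epsilon-1}$ in the variation of $\sqrt G\,L$ along
${\sf h}$. It involves only the orders $i\leq d-4$, and it does not involve $t$.

At $\epsilon=0$, $\sqrt g\,I_0(h)$ is the variation of $\sqrt g\,I$. To see this, bring the variation of
\eqref{FG} to harmonic gauge. This requires solving $(\nabla^2-d)\zeta=O(z)$ for a vector $\zeta=O(z)$, in an
orthonormal frame, and there is no indicial root between $0$ and $d$. By uniqueness the result agrees with
${\sf h}$ for $i<d$. The diffeomorphism $\zeta$ changes $\sqrt G\,L=O(z^{-1})$ only at order $z^0$.

By uniqueness again, ${\sf h}$ transforms as a bulk tensor if $\delta_\s h=(2-\epsilon)\s h$. Then
\eqref{dens} gives $\delta_\s\int I_\epsilon=-\epsilon\int\s I_\epsilon$. Writing
$\int I_\epsilon=\int h\cdot E_\epsilon$, we obtain
\[
\int h\cdot s_\s E_\epsilon=-\epsilon\int\s\big(I_\epsilon(h)-h\cdot E_\epsilon\big)\,.
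\]
The first order in $\epsilon$ reads $s_\s(-\p_\epsilon E_\epsilon|_0)=\Theta_\s-\s\Theta_1$, where $\Theta$
belongs to the anomaly $\int\s I$ and is traceless. \hfill$\square$

\medskip
Suppose that $(\s B^{\rm h},A^{\rm h\prime}_\s)$ solves the consistency conditions for $A^{\rm h}$, and that
$c\neq0$. Substituting \eqref{Theta} into \eqref{C2} shows that
\begin{equation}\label{general}
\beta_\s=\s B\,,\qquad B=B^{\rm h}/c\,,\qquad A_\s=A^{\rm h\prime}_\s+\int\s\,B\cdot T'
\end{equation}
solves them for $A^{(0)}$. The term $\s E$ drops out because it is symmetric in $\s_1,\s_2$. The value of $q$
is unchanged, since $T'$ vanishes in flat space. If $c=0$, the choice $B=bB^0$, $A_\s=\int\s B\cdot T'$ is a
solution with $q=0$ and any $b$. It therefore suffices to prove existence for $A^{\rm h}$.

\section{The anomaly of the irrelevant operator}

We first construct a closed functional which is polynomial in $T$, and then remove its nonlinear terms.
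The constraints \eqref{Z} are imposed until the last step. The use of the undetermined coefficient $t$ as
a variable in local invariants goes back to \cite{GrH2}.

\paragraph{A closed functional.}
On the background \eqref{FG}, solve $\nabla^2\Phi=\Delta(\Delta-d)\Phi$ as a formal series
$\Phi=z^{-w}(\rho+\dots)$ in $z^2$ and $\log z$. The only free coefficient is that of $z^\Delta$. Expand
\[
\omega=\sqrt G\,\nabla^2\big(\Phi^2\big)=\sum_{i,l}z^{i-1}(\log z)^l\,\omega_{i,l}\,,\qquad
H_\s=\int d^dx\,\s\,\omega_{0,0}\,.
\]
The free coefficient first enters $\Phi^2$ as a multiple of $z^d$, which $\nabla^2$ annihilates at leading
order. So $H_\s$ is a local functional of $g$, $T$ and $\rho$. As in \cite{ISTY}, it is closed: by
\eqref{dens},
\[
s_{\s_1}H_{\s_2}=-\int d^dx\,\Big(\s_1\s_2\,\omega_{0,1}+\p_\mu\s_1\,\p_\nu\s_2\,(M^{\mu\nu}\omega)_{0,0}\Big)\,,
\]
which is symmetric in $\s_1$ and $\s_2$.

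To find its coefficients, take $g$ flat and $t$ constant and traceless, and work to first order in $t$.
With $\Phi=z^{-w}\big(\sum_iz^{2i}\varphi_i+z^{2n}\log z\,\psi+\dots\big)$ the wave equation becomes
\[
4i(n-i)\,\varphi_i=\square\varphi_{i-1}-t^{\mu\nu}\p_\mu\p_\nu\varphi_{i-1-m}\qquad(0<i<n)\,.
\]
For $i=n$ the left side is replaced by $-2n\psi$. An insertion of $t$ leads from $\varphi_i$ to
$\varphi_{i+m+1}$ and skips $m$ denominators. Thus $\psi$ is a non-zero multiple of
$(\square^n-\kappa'\,t^{\mu\nu}\p_\mu\p_\nu\square^{w-1})\rho$, where by \eqref{binom}
\[
\kappa'=\sum_{i=0}^{w-1}\ \prod_{r=i+1}^{i+m}4r(n-r)=4^m\,m!^2\binom{\Delta}{d+1}\,.
\]
Moreover $H_1=2d\int\rho\psi$. After rescaling $H$ and using $T=\kappa t$ with \eqref{kappa},
\begin{equation}\label{flatH}
H_1=q\int\rho\,\square^n\rho-d\binom{\Delta}{d+1}q\int T^{\mu\nu}\rho\,\p_\mu\p_\nu\square^{w-1}\rho+O(T^2)\,.
\end{equation}

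\paragraph{Products of energy-momentum tensors.}
The degree of $H$ in $T$ is at most $2n/d$, so it may exceed one when $\Delta\geq3d/2$.

Let $\cT$ be the span of the derivatives of a conserved traceless $T$ in flat space. It is the irreducible
unitary module of the conformal algebra with spin two and dimension $d$ \cite{unitary}. In curved space
$T$ cannot be made primary, as we will see below. Its products behave better.

\medskip\noindent
{\bf Lemma 3.} {\it For $k\geq2$, ${\rm Sym}^k\cT$ is freely generated by its primaries under
differentiation. Each of these is the flat limit of a primary local tensor $I(g,T)$ of degree $k$ in $T$.}

\medskip\noindent
{\it Proof.} As a module over ${\cal R}=\mathbb R[p_\mu]$, with $p_\mu=\p_\mu$, $\cT$ has the resolution
\begin{equation}\label{res}
0\to{\cal R}\otimes\mathbb R^d\to{\cal R}\otimes S^2_0\mathbb R^d\to\cT\to0\,,\qquad
\xi\mapsto p_{\langle\mu}\xi_{\nu\rangle}\,.
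\end{equation}
Let $N$ be a graded ${\cal R}$-module which is bounded below, and let ${\sf H}_i(N)$ be its Koszul homology.
On tensor products, $p$ acts as the total momentum. We say that $N$ has no socle if no non-zero element is
killed by all $p_\mu$, that is, if ${\sf H}_d(N)=0$. In that case $N\otimes N'$ has no socle either, as one
sees from the component of lowest degree in $N'$.

By \eqref{res}, ${\sf H}_i(\cT)=0$ for $i\geq2$, and ${\sf H}_1(N\otimes\cT)$ consists of the solutions
$\xi\in N\otimes\mathbb R^d$ of $p_{\langle\mu}\xi_{\nu\rangle}=0$. For $d\geq3$ this conformal Killing equation
implies $p_\lambda p_\mu p_\nu\,\xi=0$. Therefore
\begin{equation}\label{star}
{\sf H}_1(N\otimes\cT)=0\qquad\hbox{if $N$ has no socle.}
\end{equation}
Taking $N=\cT^{\otimes(k-1)}$ shows that $\cT^{\otimes k}$ is free. By unitarity the primaries are the
orthogonal complement of the total derivatives, so they form a basis. This proves the first statement.

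Let $f\in{\cal R}$ be non-zero and homogeneous. Since ${\cal R}/f$ has no socle, \eqref{res} and the same
argument show that $f$ is injective on $\cT$. Since ${\sf H}_d(\cT)={\sf H}_{d-1}(\cT)=0$, the quotient
$\cT/f\cT$ has no socle. By \eqref{star},
${\sf H}_1\big((\cT/f\cT)\otimes\cT^{\otimes(k-1)}\big)=0$. The long exact sequence now shows that $f$, acting
on any one factor, is injective on $\cT^{\otimes k}/p\,\cT^{\otimes k}$.

Next let ${\cal U}$ be the space of reduced expressions of positive dimension which are independent of
$\rho$ and at most linear in $T$. The flat limit is a surjection ${\cal U}\to\cT$ which commutes with $K_\mu$.
We claim that it maps the primaries of ${\cal U}^{\otimes k}$ onto those of $\cT^{\otimes k}$. Passing to graded
duals, the claim is that
\[
\cT^{*\otimes k}/K\,\cT^{*\otimes k}\ \longrightarrow\ {\cal U}^{*\otimes k}/K\,{\cal U}^{*\otimes k}
\]
is injective. The unitary inner product identifies $\cT^*$, with the action of $K$, with $\cT$, with the
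action of $p$. If all non-zero homogeneous polynomials are inverted, graded modules become free and the
injection $\cT^*\to{\cal U}^*$ splits. An element of the kernel is therefore killed by a product
$f_1(p_1)\cdots f_k(p_k)$, in which $p_i$ acts on the $i$-th factor. By the preceding paragraph it is zero.

Choose the lifts to be $O(d)$-equivariant and multiply their $k$ factors. Since the $K_\mu$ are
derivations, the products are primary. \hfill$\square$

\medskip
Let $k\geq2$ be the degree of $H$ in $T$. Let $I_\alpha$ be the lifts of a basis of primaries of
${\rm Sym}^k\cT$, with dimensions $\Delta_\alpha$ and first rows $\ell_\alpha$. Their symmetrized covariant
derivatives reduce to a basis in flat space, and the curvature corrections are triangular in the
dimension. They thus form a basis of the terms of degree $k$, with $T$-independent coefficients. After
integration by parts,
\[
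H_\s=\sum_\alpha\int u^\alpha_\s\cdot I_\alpha+\hbox{terms of lower degree in }T\,,
\]
with unique cochains $u^\alpha$. The variation $s_\s I_\alpha=\s\,s_1I_\alpha$ has lower degree in $T$, so each
$u^\alpha$ is closed.

Each $T$ has dimension $d$ and two indices, and each derivative has dimension one and one index. Hence
$\Delta_\alpha-\ell_\alpha\geq k(d-2)$. The dimension of $u^\alpha$ is $\Delta_0=d-\Delta_\alpha$, so
$\Delta_0+\ell_\alpha\leq4-d\leq0$. Lemma 1(i) gives $u^\alpha_\s=\s u^\alpha_1+s_\s\gamma^\alpha$. We subtract
from $H$ the closed functional
\[
\sum_\alpha\Big(\int\s\,u_1^\alpha\cdot I_\alpha+s_\s\int\gamma^\alpha\cdot I_\alpha\Big)\,.
\]
This lowers the degree in $T$. It does not affect \eqref{flatH}, because in flat space $I_\alpha=O(T^2)$ and
$s_1I_\alpha=0$. After finitely many steps $H$ is at most linear in $T$.

We now release the constraints. The antisymmetrized variation of $H$ is at most linear in $T$ and vanishes
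when \eqref{Z} holds. It is therefore $\int(uZ+u^\nu Z_\nu)$ with two $2$-cochains $u$ and $u^\nu$. These are
closed, because $Z$ and $Z_\nu$ are covariant and their symmetrized derivatives are linearly independent.
They have $(\Delta_0,\ell)=(0,0)$ and $(-1,1)$. By Lemma 1(i), $u=s\eta$ and $u^\nu=s\eta^\nu$. Then
$H-\int(\eta Z+\eta^\nu Z_\nu)$ is closed for unconstrained $T$, and it still obeys \eqref{flatH}.

This is a solution for $A^{\rm h}$ with $b=d\binom{\Delta}{d+1}q$. Together with (a) and \eqref{general}, it
proves that \eqref{main} is sufficient.

\paragraph{Necessity.}
Take any solution with $\beta_\s=\s B$. Setting $\s_2=1$ in \eqref{C2} and using \eqref{Theta} gives
\[
s_\s\Big(A_1-\int B\cdot T'\Big)=c\int B\cdot\big(\Theta^{\rm h}_\s-\s\Theta^{\rm h}_1\big)\,.
\]
Subtract the same equation for the solution just constructed, with the same $q$. We obtain a functional
$S(g,\rho)$ which vanishes in flat space, and a covariant $B'$ with coefficient
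$b'=cb-d\binom{\Delta}{d+1}q$. The combination ${\cal S}=S-\int B'\cdot T$ is invariant if $T$ is given the
variation $\Theta^{\rm h}_\s-\s\Theta^{\rm h}_1$. We must show that $b'=0$.

The part of ${\cal S}$ which is linear in the curvature and in $T$ can be written uniquely as
\[
\sum_{r\ {\rm even}}\int\big(\rho\overleftrightarrow{\p}_{\mu_1}\cdots\overleftrightarrow{\p}_{\mu_r}\rho\big)\,
U_r^{\mu_1\dots\mu_r}\,,
\]
where $U_r$ is symmetric and has dimension $d+2w-r$. Invariance at zeroth order in the curvature says that
each $U_r$ is reduced. It is thus linear in the Weyl tensor and in the reduced form of $T$.

At first order, consider the terms with exactly one derivative of $\s$. The quadratic part of ${\cal S}$ does
not contribute to them, since it gives at least two such derivatives. Varying
$\rho\overleftrightarrow{\p}{}^r\rho$ leaves at most $r-1$ derivatives on the sources. So for the largest $r$
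with $U_r\neq0$, the tensor $U_r$ and each of its traceless components are primary.

The linearized Weyl tensor generates a submodule of the module generated by $h_{\langle\mu\nu\rangle}$. The
latter has infinitesimal character $(m+1,m,m-2,\dots,0)$. A symmetric traceless primary of dimension
$\Delta'$ and spin $\ell$ in it must therefore obey
\[
\{\,|\Delta'-m|\,,\ \ell+m-1\,\}=\{m,\ m+1\}\,.
\]
Thus $\Delta'\in\{-1,0,d,d+1\}$; compare \cite{GrH1}. Since the Weyl tensor has dimension two, there is no
such primary below dimension $d$. Hence $U_r=0$ for $r>2w$.

If $b'\neq0$, the spin-two component of $U_{2w}$ is a non-zero multiple of the reduced traceless $T$, plus
a multiple of $\square^{m-2}\p^\alpha\p^\beta C_{\alpha\mu\beta\nu}\propto\Theta^{\rm h}_{1\,\mu\nu}$. The latter
tensor is primary, so the reduced $T$ would be primary at linear order. Its true variation would then be
$\s\Theta^{\rm h}_1$. At linear order $Z_\nu$ is the divergence of this reduced $T$, because no vector can be
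formed linearly from the Weyl tensor and derivatives. We would get
$s_\s Z_\nu=\Theta^{\rm h}_{1\,\mu\nu}\p^\mu\s\neq0$, which contradicts the covariance of $Z_\nu$. Hence $b'=0$,
and the theorem is proved.

\section{$\mathbf{d=4}$}

For ${\cal A}=c\,C^2+a\,E_4$ the relation \eqref{main} is $cb=4\binom{\Delta}{5}q$. For $\Delta=5$,
\[
B_{\mu\nu}=\frac{4q}{c}\,\rho\big(\nabla_{\langle\mu}\nabla_{\nu\rangle}+P_{\langle\mu\nu\rangle}\big)\rho\,.
\]
This is the traceless part of the tensor of \cite{ST}, which is the Ricci tensor of the metric $g/\rho^2$
multiplied by $\rho^2$. For $\Delta=6$, where the product of two energy-momentum tensors first appears, the
flat limit is
\[
B_{\mu\nu}=\frac{8q}{c}\Big(\rho\,\p_{\langle\mu}\p_{\nu\rangle}\square\rho
+\p_{\langle\mu}\rho\,\p_{\nu\rangle}\square\rho-3\,\p^\alpha\rho\,\p_\alpha\p_{\langle\mu}\p_{\nu\rangle}\rho\Big)\,.
\]
For every $\Delta$, equations \eqref{euler} and \eqref{general} give the deformation of the Euler anomaly:
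\begin{equation}
A_\s\big|_{\rm Euler}=4a\int\s\,B^{\mu\nu}\big(C_{\alpha\mu\beta\nu}P^{\alpha\beta}+P_{\mu\alpha}P^\alpha{}_\nu
-P^\alpha{}_\alpha P_{\mu\nu}\big)\,.
\end{equation}

The coefficient in \eqref{main} can be checked independently, in any $d$, with the argument that \cite{ST}
used for $(4,5)$. Let $\langle{\cal OO}\rangle=N/x^{2\Delta}$, and let $S_d$ be the volume of $S^{d-1}$. Let
$c_T>0$ normalize the two-point function of the standard energy-momentum tensor $2T$, as in \cite{OP}. The
operator product ${\cal O}(x){\cal O}(0)$ contains
\[
-\frac{d\,\Delta\,N}{(d-1)S_d\,c_T}\,\frac{x^\mu x^\nu}{x^{2n+2}}\,2T_{\mu\nu}\,.
\]
On transverse traceless polarizations, the two-point function of $2T$ acts as
$\frac{d-1}{d+1}\,c_T/x^{2d}$. The scale dependence of the regulated distributions is
$\mu\p_\mu|x|^{-d-2i}=S_d\,\square^i\delta/\big(4^i\,i!\,(m)_i\big)$, with $(m)_i$ the rising factorial.
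Comparison with \eqref{cqb} and \eqref{H} gives
\[
q=\frac{N S_d}{2\cdot4^n\,n!\,(m)_n}\,,\qquad c=\frac{(d-1)S_d\,c_T}{2^{d+1}(d+1)!}\,,\qquad
b=\frac{d\,\Delta\,N}{(d-1)\,4^w(w-1)!\,(m)_{w+1}\,c_T}\,.
\]
These values satisfy \eqref{main} identically.

For $(4,5)$ both derivations give $cb=4q$, whereas the normalizations printed in eqs.~(3.10) and (3.11) of
\cite{ST} correspond to $cb=2q$. In the operator product argument, this difference is the factor two
between the standard energy-momentum tensor and $\delta W/\delta g_{\mu\nu}$.

\section{Conclusions}

For every even $d\geq4$ and every integer $\Delta>d$ we have established the following at order $\rho^2$:
\begin{itemize}
\item[a.] If $q\neq0$, the Osborn Equation is consistent only with $c\neq0$ and with a metric beta-function
that is non-zero already in flat space. Its coefficient is fixed by \eqref{main}. The special case $b=0$
contains the non-existence theorem of \cite{GoH}.
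\item[b.] With this beta-function, every gravitational anomaly with $c\neq0$ has a consistent deformation
containing $\rho\,\square^n\rho$. Only $c$ enters the relation between the coefficients.
\item[c.] The metric and $\rho$ form a closed system. Products of energy-momentum tensors may occur in a
particular CFT, but consistency never requires sources for them. This differs from $d=2$, where
\cite{ST} found that a source for $T\bar T$ is needed.
\item[d.] The part of the beta-function proportional to the metric can always be absorbed in the Weyl
parameter, as noted for $\Delta=d+1$ in \cite{Broccoli}. A traceless $B$ vanishes by symmetry on a round
sphere with constant $\rho$. At this order, the running of the radius discussed in \cite{ST} therefore
depends on the representative chosen in \eqref{equiv}.
\end{itemize}

For the first supercritical powers of the Laplacian, the poles in $d$ are known to have residues built
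from the Bach and obstruction tensors \cite{Juhl}. Section 4 can be read as replacing such poles by the
variable $T$, which turns the obstruction into a beta-function.

The terms of $B$ that contain the Weyl tensor, and the curvature terms of the anomaly, are produced by a
finite procedure. We have not given a closed formula for them, and they need not be unique. Parity odd
anomalies and higher orders in $\rho$ are not covered. At order $\rho^4$ the beta-function acts on itself
and on the source, and new obstructions would have to be examined.

\end{document}
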